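\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\N{\mathbb N_0}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cE{\mathcal E}
\def\cM{\mathcal M}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Ultra-analyticity with variable leading coefficients]{Ultra-analyticity of elliptic equations with variable leading coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dong and Wang proved a log-type ultra-analytic bound for elliptic equations with coefficients of exponential type and constant leading part. We determine, in every dimension, which translation-invariant classes of real trigonometric polynomials can be allowed as leading coefficients of a second-order equation if bounded solutions are to be entire. The answer is given by an invariant $s\in\{1,\dots,d,\infty\}$, the depth. If $s$ is finite, the $n$-th derivatives of a solution are bounded by $C^{n+1}n!/(\log\cdots\log n)^n$, with $s$ logarithms. This holds for elliptic equations of any order, and each of these $d$ rates is attained. If $s$ is infinite, almost every matrix in the class gives an equation with a periodic solution that is not entire. The singularities are found by continuing the coefficients to a non-elliptic equation that has a wave attractor.
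\end{abstract}
\maketitle

\section{Introduction and the main results}

A function on $\R^d$ is \emph{ultra-analytic}, or simply entire, if it extends holomorphically to $\C^d$. We write $\cE$ for the entire functions that are bounded on every tube $\{|\im z|\le r\}$. We say that $a$ is \emph{of exponential type} if $\|\partial^\alpha a\|_{L^\infty(\R^d)}\le C_0^{|\alpha|+1}$ for some $C_0$ and all $\alpha\in\N^d$. Such functions belong to $\cE$, and they include the trigonometric polynomials.

Analyticity passes from the coefficients of an elliptic equation to its solutions, whatever the leading part \cite{MN}. Ultra-analyticity is more delicate. Dong and Wang \cite{DW} showed that an $L^p$ solution of $\Delta u=W\cdot\nabla u+Vu$, with $W,V$ of exponential type, satisfies
\begin{equation}\label{eq-DW}
\|\partial^\alpha u\|_{L^p(\R^d)}\le C^{|\alpha|+1}\frac{|\alpha|!}{\log^{|\alpha|}(|\alpha|+e)}\|u\|_{L^p(\R^d)},
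\end{equation}
and that the logarithm is optimal. Dong, Hu and Wang \cite{DHW} treated fractional and more general Fourier multipliers in place of $\Delta$. See also \cite{CKL} for periodic Schr\"odinger equations. In all these estimates the leading part commutes with translations.

For variable leading coefficients, Dong and Wang settled the case $d=1$: their bound survives only if the leading coefficient is a multiple of $e^{icx}$. Their proof places a singularity at a complex zero of this coefficient. When $d\ge2$, a second-order operator has complex characteristic directions at every point. Zerner's theorem \cite{Ze} continues solutions across non-characteristic hypersurfaces, but it does not say when singularities actually occur. For the related Cauchy problem with entire coefficients there are sufficient conditions for entire solvability \cite{Pe}, as well as counterexamples \cite{Ha}. We know of no criterion for elliptic equations with $d\ge2$.

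In this paper we give such a criterion. It shows that the one-dimensional rigidity does not persist, and that \eqref{eq-DW} is the first of $d$ different estimates.

Let $P=\sum_{|\alpha|\le m}a_\alpha(x)\partial^\alpha$, where $m\ge1$, and let $P_m(x,\xi)=\sum_{|\alpha|=m}a_\alpha(x)\xi^\alpha$. Define subspaces of $\R^d$ by $E_0=\R^d$ and
\begin{equation}\label{eq-flag}
E_{i+1}=\{v\in\R^d:\ v\cdot\nabla_xP_m(x,\xi)=0\ \text{ for all }x\in\R^d,\ \xi\in E_i\}^\perp .
\end{equation}
By induction, $E_{i+1}\subset E_i$. The \emph{depth} of $P$ is the first $s$ with $E_s=\{0\}$, and is $\infty$ if there is none. The depth of a family of operators is defined in the same way, with the condition in \eqref{eq-flag} imposed on all its members. A finite depth is at most $d$, and depth one means constant leading coefficients. For example,
$$
\partial_1^2+(2+\cos x_1)\partial_2^2+\dots+(2+\cos x_{d-1})\partial_d^2
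$$
has depth $d$, while $(2+\cos x_2)\partial_1^2+(2+\cos x_1)\partial_2^2$ has infinite depth.

Let $\log_s$ and $\exp_s$ be the $s$-fold iterates of $\log$ and $\exp$, and put
$$\ell_s(t)=\log_s\big(t+\exp_s(1)\big).$$

\begin{theorem}[Finite depth]\label{thm-1}
Suppose that $a_\alpha\in\cE$, that $|P_m(x,\xi)|\ge c|\xi|^m$ on $\R^d\times\R^d$ for some $c>0$, and that $P$ has finite depth $s$. Let $p\in[1,\infty]$, and let $u\in L^p(\R^d)$ solve $Pu=0$. Then $u\in\cE$. If the $a_\alpha$ are of exponential type, then there is $C=C(P)$ such that
\begin{equation}\label{eq-upper}
\|\partial^\alpha u\|_{L^p(\R^d)}\le C^{|\alpha|+1}\frac{|\alpha|!}{\ell_s(|\alpha|)^{|\alpha|}}\|u\|_{L^p(\R^d)},\quad\forall\alpha\in\N^d .
\end{equation}
\end{theorem}

The coefficients here may be complex and need not be periodic. For $s=1$ we recover \eqref{eq-DW}, though without the sharp constant found in \cite{DW}.

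Our converse results concern the equation
\begin{equation}\label{eq-div}
\dv(A(x)\nabla u)=W(x)\cdot\nabla u+V(x)u,\quad x\in\R^d .
\end{equation}
Periodic functions are functions on $\T^d=\R^d/2\pi\Z^d$. By a \emph{class} we mean a finite-dimensional real vector space $\cA$ of real symmetric matrices of trigonometric polynomials that is invariant under translations and contains the constant symmetric matrices. Its depth is that of the symbols $A(x)\xi\cdot\xi$, $A\in\cA$. Every such matrix lies in a smallest class, which has the same depth as the matrix. We write $\cA_+$ for the open set of everywhere positive definite members, and ``almost every'' refers to Lebesgue measure on $\cA$.

A \emph{coordinate class} is given by sets $S_{ab}=S_{ba}\subset\{1,\dots,d\}$ and a positive integer. It consists of the matrices whose $(a,b)$ entry depends only on the $x_h$ with $h\in S_{ab}$, and has degree at most that integer in each of them. There are coordinate classes of every depth.

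\begin{theorem}[Sharpness]\label{thm-2}
Assume one of the following:
\begin{itemize}
\item[(i)] $\cA$ is a coordinate class of finite depth $s$;
\item[(ii)] $\cA$ is any class containing a nonconstant matrix, and $s=2$.
\end{itemize}
Then for almost every $A\in\cA_+$ there are complex trigonometric polynomials $W,V$, a periodic solution $u$ of \eqref{eq-div}, and $c>0$ such that
\begin{equation}\label{eq-lower}
\max_{|\alpha|=n}\|\partial^\alpha u\|_{L^\infty}\ge c^n\frac{n!}{\ell_s(n)^n}\quad\text{for infinitely many }n.
\end{equation}
\end{theorem}

Our main result says that in infinite depth ultra-analyticity is lost altogether.

\begin{theorem}[Infinite depth]\label{thm-3}
Let $\cA$ be a class of infinite depth. Then for almost every $A\in\cA_+$ there is a real potential $V=\varepsilon\cos(k\cdot x+\theta)-\lambda$, $k\in\Z^d$, such that $\dv(A\nabla u)=Vu$ has a positive periodic solution that is not entire.
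\end{theorem}

The three theorems give the following classification.

\begin{corollary}\label{cor}
Let $\cA$ be a class. Consider all bounded solutions of \eqref{eq-div} with $A\in\cA_+$ and $W,V$ of exponential type.
\begin{itemize}
\item[(i)] They are all entire if and only if $\cA$ has finite depth.
\item[(ii)] Each of them satisfies \eqref{eq-DW}, with $p=\infty$ and some $C$, if and only if $\cA$ consists of constant matrices.
\end{itemize}
Both equivalences remain true if $A$ is restricted to a subset of $\cA_+$ of positive measure.
\end{corollary}

Thus in the plane there are exactly three kinds of classes: the gain over analyticity is $\log n$, or it is $\log\log n$, or there is none.

Under an open and dense condition on the matrix, it is enough to vary its mean value, and the matrix need not be a trigonometric polynomial.

\begin{theorem}\label{thm-4}
Let $B$ be a smooth periodic real symmetric matrix. Suppose that $x\mapsto B(x)\nu\cdot\nu$ has a nondegenerate local extremum for one $\nu\in\R^d$. Then the conclusion of Theorem \ref{thm-3} holds for $A=B+S$, for almost every constant symmetric $S$ with $B+S>0$.
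\end{theorem}

The null set in Theorem \ref{thm-4} can be nonempty; see Section \ref{sec-exc}, where we also give a criterion that has no exceptional set. We do not know whether a single matrix of trigonometric polynomials with infinite depth can be exceptional in Theorem \ref{thm-3}. For $3\le s<\infty$, we prove the optimality of \eqref{eq-upper} only for coordinate classes.

Theorem \ref{thm-1} is proved by induction on the order of derivatives, as in \cite{DW}, but with a tower of different radii in different directions. The difficulty in the converse is that the Fourier coefficients of a solution are sums of exponentially many terms, which may cancel. We avoid it by showing that decay of Fourier coefficients for a positive measure set of real matrices spreads to a large domain of complex ones. For Theorem \ref{thm-3}, this domain contains $H-zI$ for every real member $H$ of the class, even an \emph{indefinite} one, and every nonreal $z$. It follows that the zeroth-order operator $-|D|^{-1}\dv H\nabla|D|^{-1}$ cannot move energy to high frequencies at linear speed. We then choose $H$ so that it does. The mechanism is that of the internal wave attractors studied by Colin de Verdi\`ere and Saint-Raymond \cite{CS} and by Dyatlov and Zworski \cite{DZ}.

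Below, $C$ and $c$ are positive constants that may change from line to line, $X\lesssim Y$ means $X\le CY$, and $e_1,\dots,e_d$ is the standard basis of $\R^d$.

\section{The case of finite depth}

\subsection{Proof of Theorem \ref{thm-1}}

After a rotation, we split the coordinates into $s$ consecutive blocks so that the first $h$ blocks span $E_{s-h}$. Then \eqref{eq-flag} has the following consequence:
\begin{equation}\label{eq-tri}
\begin{gathered}
\text{if $|\alpha|=m$ and the last block occurring in $\alpha$ is the $h$-th,}\\
\text{then $a_\alpha$ depends only on the first $h-1$ blocks.}
\end{gathered}
\end{equation}
Put $\mu(r)=1+\max_\alpha\sup\{|a_\alpha(z)|:\max_i|\im z_i|\le r\}$. Given $r\ge1$, let
\begin{equation}\label{eq-radii}
R_1=r,\qquad R_{h+1}=C_1R_h^m\mu(2R_h)\quad(1\le h\le s),\qquad K=R_{s+1},
\end{equation}
where $C_1\ge1$ will depend only on $P$.

\begin{lemma}\label{lem-key}
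If $C_1$ is large enough, then for all $r\ge1$ and $\gamma\in\N^d$,
$$
\|\partial^\gamma u\|_{L^p}+\|\partial^\gamma u\|_{L^\infty}\le C(P)\,(|\gamma|+d)!\,r^{-|\gamma|}e^{3K}\|u\|_{L^p}.
$$
\end{lemma}

\begin{proof}
To treat all $p$ at once we use an amalgam norm, as is done for $p=1$ in \cite{DW}. Let $\|v\|_*$ be the $L^p$ norm of $x\mapsto\|v\|_{L^2(B_1(x))}$. The interior $L^2$ estimate for $P_m=P_m(x,\partial)$ is uniform in the center of the ball, so
\begin{equation}\label{eq-ell}
\max_{|\delta|=m}\|\partial^\delta v\|_*\lesssim\|P_mv\|_*+\|v\|_* .
\end{equation}
Interior regularity also gives $\|u\|_{H^n(B_1(x))}\le C_n\|u\|_{L^1(B_2(x))}$. Hence $\|\partial^\gamma u\|_*\le C_\gamma\|u\|_{L^p}$ for every $\gamma$.

Write $D_i=R_h\partial_i$ when $x_i$ is in the $h$-th block. If $\beta$ involves only the first $h$ blocks, Cauchy's estimate gives
\begin{equation}\label{eq-cauchy}
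\|D^\beta a_\alpha\|_{L^\infty}\le|\beta|!\,2^{-|\beta|}\mu(2R_h).
\end{equation}
Set
$$Y_n=\max_{|\gamma|\le n}\frac{\|D^\gamma u\|_*}{|\gamma|!}.$$
Let $|\gamma|=n\ge m$. Split $\gamma=\delta+\gamma'$, where $\delta$ consists of the $m$ derivatives with the smallest indices. If $l$ is the last block occurring in $\delta$, then $\gamma'$ involves only blocks $\ge l$. By \eqref{eq-ell}, the equation and the Leibniz rule,
\begin{equation}\label{eq-leib}
\|D^\gamma u\|_*\lesssim R_l^m\|D^{\gamma'}u\|_*+R_l^m\sum_{\alpha,\beta}\binom{\gamma'}{\beta}\|D^\beta a_\alpha\|_{L^\infty}\|\partial^\alpha D^{\gamma'-\beta}u\|_* .
\end{equation}
Here $|\alpha|\le m$ and $\beta\le\gamma'$, and the terms with $|\alpha|=m$, $\beta=0$ are absent. For $0\le b\le n-m$ and $0\le q\le m$ we have
\begin{equation}\label{eq-comb}
\sum_{|\beta|=b}\binom{\gamma'}{\beta}b!\,(n-b-q)!=\frac{(n-m)!\,(n-b-q)!}{(n-m-b)!}\le(n-q)! .
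\end{equation}

Suppose that $|\alpha|=m$, and let $h$ be the last block occurring in $\alpha$. By \eqref{eq-tri}, a term of \eqref{eq-leib} vanishes unless $\beta$ involves only blocks $<h$. Since $0\ne\beta\le\gamma'$, this forces $l\le h-1$. Moreover, replacing $\partial^\alpha$ by $D^\alpha$ gains at least a factor $R_h^{-1}$. By \eqref{eq-cauchy} and \eqref{eq-comb} with $q=0$, these terms add up to at most
$$
R_{h-1}^m\,\mu(2R_{h-1})R_h^{-1}\,n!\,Y_{n-1}=C_1^{-1}n!\,Y_{n-1}.
$$
For $|\alpha|<m$ we use \eqref{eq-cauchy} with $h=s$ and \eqref{eq-comb} with $q=m-|\alpha|\ge1$. These terms and the first term of \eqref{eq-leib} add up to at most $CC_1^{-1}K(n-1)!\,Y_{n-1}$. Therefore, if $C_1$ is large,
$$
Y_n\le\max\Big\{1,\frac12+\frac Kn\Big\}Y_{n-1}\le\max\Big\{1,\frac{2K}n\Big\}Y_{n-1}.
$$
Now $\prod_{n\le2K}(2K/n)\le e^{2K}$ and $Y_{m-1}\lesssim K\|u\|_{L^p}$. Thus
$$\|\partial^\gamma u\|_*\lesssim|\gamma|!\,r^{-|\gamma|}e^{3K}\|u\|_{L^p}.$$
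The lemma follows from the Sobolev inequality $\|v\|_{L^p}+\|v\|_{L^\infty}\lesssim\sum_{|\beta|\le d}\|\partial^\beta v\|_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}]
Since $r$ is arbitrary and $(n+d)!\lesssim2^nn!$, Lemma \ref{lem-key} gives $u\in\cE$. For coefficients of exponential type we have $\mu(r)\le Ce^{Cr}$. Then $R_{h+1}\le e^{CR_h}$, and so $K\le\exp_s(C_2r)$ for some $C_2$ and all $r\ge1$. Taking $r=\max\{1,\ell_s(|\gamma|)/C_2\}$ gives $K\le|\gamma|+C$, and \eqref{eq-upper} follows.
\end{proof}

\subsection{Dependence on the coefficients}\label{sec-dep}

The two lemmas of this subsection are used in all our converse results except Proposition \ref{prop-eig}. Let $w(k)\to\infty$ as $|k|\to\infty$ in $\Z^d$. We call a periodic function $u$ \emph{$w$-small} if $|\widehat u(k)|^{1/w(k)}\to0$. For $w(k)=|k|$, this means exactly that $u$ is entire.

\begin{lemma}\label{lem-H}
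Let $U\subset\C^N$ be open and connected, and let $\zeta\mapsto u_\zeta\in L^2(\T^d)$ be holomorphic on $U$. Suppose that $u_\zeta$ is $w$-small for $\zeta$ in a subset of $U\cap\R^N$ of positive measure. Then $|\widehat{u_\zeta}(k)|^{1/w(k)}\to0$ locally uniformly on $U$.
\end{lemma}

\begin{proof}
This is a form of Hartogs' lemma. By Egorov's theorem, the convergence is uniform on a compact set $F\subset U\cap\R^N$ of positive measure. Such a set is not pluripolar. Given a compact $F'\subset U$, choose a domain $U'\Subset U$ containing $F\cup F'$. By the two-constants theorem (see \cite[Section 4.5]{Kl}), there is $\vartheta\in(0,1)$ such that every holomorphic $h$ on $U$ satisfies
$$\sup_{F'}|h|\le\big(\sup_F|h|\big)^\vartheta\big(\sup_{U'}|h|\big)^{1-\vartheta}.$$
Apply this to $h(\zeta)=\widehat{u_\zeta}(k)$, which is bounded on $U'$ uniformly in $k$.
\end{proof}

Let $\cB$ be a finite-dimensional real affine space of smooth periodic real symmetric matrices that is invariant under adding constant symmetric matrices. Every class is such a space. In its complexification $\cB_\C$, consider
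$$
U(\cB)=\bigcup_{\theta\in\R}U_\theta,\qquad U_\theta=\{A\in\cB_\C:\ \re(e^{i\theta}A(x))>0\text{ for all }x\}.
$$
Each $U_\theta$ is open and convex. For fixed $B\in\cB$ and large $\tau$, the matrix $B+\tau e^{-i\theta}I$ lies in $U_{\theta'}$ whenever $|\theta-\theta'|\le1$. Hence $U(\cB)$ is connected.

Write $L_A=-\dv A\nabla$. For $A\in U(\cB)$, the Lax--Milgram lemma shows that $L_A$ is an isomorphism between the mean-zero subspaces of $H^1(\T^d)$ and $H^{-1}(\T^d)$. Its inverse $L_A^{-1}$ is holomorphic in $A$.

\begin{lemma}\label{lem-pert}
Let $U'\Subset U(\cB)$ be open, and let $\cM$ be a finite-dimensional complex space of operators of order at most one with trigonometric polynomial coefficients. There are $\lambda_0>0$ and a ball $\cM_0\subset\cM$ about $0$ such that, for $(A,M)\in U'\times\cM_0$, the problem
$$(L_A+M)u=\lambda u,\qquad\widehat u(0)=1,\qquad|\lambda|<\lambda_0$$
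has exactly one solution $(\lambda,u)\in\C\times H^1(\T^d)$. It is holomorphic in $(A,M)$.
\end{lemma}

\begin{proof}
Let $\Pi$ denote the mean, and write $u=1+v$. For small $\lambda$ and $M$, the equation $L_Av+(1-\Pi)(M-\lambda)(1+v)=0$ has a unique mean-zero solution. It is given by a Neumann series, and is bounded and holomorphic in $(A,M,\lambda)$. The remaining equation $\lambda=\Pi M(1+v)$ has exactly one root with $|\lambda|<\lambda_0$, counted with multiplicity, by Rouch\'e's theorem if $\cM_0$ is small enough.
\end{proof}

\subsection{Sharpness of Theorem \ref{thm-1}}

Put $w_s(k)=|k|\ell_s(|k|)$. We first reduce Theorem \ref{thm-2} to the construction of examples with complex leading coefficients.

\begin{lemma}\label{lem-transfer}
Let $\cA$ be a class, let $A_0\in\cA_+$, and let $\cM$ be as in Lemma \ref{lem-pert}. Suppose that there are $(A,M)\in\cA_\C\times\cM$ arbitrarily close to $(A_0,0)$ for which $(L_A+M)u=0$ has a periodic solution of mean one that is not $w_s$-small. Then the conclusion of Theorem \ref{thm-2} holds.
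\end{lemma}

\begin{proof}
Take any domain $U'\Subset U(\cA)$ containing $A_0$. By uniqueness, the family in Lemma \ref{lem-pert} contains a function that is not $w_s$-small. Fix a basis of $\cM$. By Lemma \ref{lem-H}, the solution fails to be $w_s$-small for almost all real values of the parameters. By Fubini's theorem and exhaustion of $U(\cA)$, almost every $A\in\cA_+$ has such a solution $u$ of \eqref{eq-div} for some $W,V$.

This solution satisfies $|\widehat u(k)|\ge e^{-Cw_s(k)}$ for infinitely many $k$. For such $k$, let $n=\lceil w_s(k)\rceil$. Then $|k|\ge n/(2\ell_s(n))$, and
$$
\max_{|\alpha|=n}\|\partial^\alpha u\|_{L^\infty}\ge\big(|k|/\sqrt d\big)^n|\widehat u(k)|\ge c^n\frac{n^n}{\ell_s(n)^n}.
$$
This gives \eqref{eq-lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2}]
{\bf (1) Coordinate classes.} Here $E_i$ is spanned by the $e_h$ with $h\in I_i$, where $I_0=\{1,\dots,d\}$ and $I_{i+1}=\bigcup_{a,b\in I_i}S_{ab}$. In particular, $I_{s-1}\ne\emptyset$. For small $\varepsilon>0$, take
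$$
A_{ab}=\delta_{ab}-\varepsilon\sum_{h\in S_{ab}}e^{ix_h},\qquad M=-\varepsilon\sum_{h=1}^de^{ix_h}.
$$
The series $u=\sum_{n\in\N^d}c(n)e^{in\cdot x}$ with $c(0)=1$ solves $(L_A+M)u=0$ if, for $n\neq 0$,
\begin{equation}\label{eq-rec}
c(n)=\sum_{h:\,n_h\ge1}\omega_h(n)c(n-e_h),\qquad
\omega_h(n)=\frac{\varepsilon}{n\cdot n}\Big(1+\sum_{a,b:\,h\in S_{ab}}n_a(n-e_h)_b\Big).
\end{equation}
We have $0<\omega_h\le C\varepsilon$. Hence $c(n)$ decays exponentially, and $c(n)$ is at least the product of the weights along any increasing lattice path from $0$ to $n$.

Let $N_0$ be a large integer, and put $N_i=N_{i-1}\lceil\log_iN_0\rceil$. We choose a path in $s$ stages. In stage $0$ we raise all coordinates to $N_0$; each weight is at least $\varepsilon/(dN_0^2)$. In stage $i$, for $1\le i\le s-1$, we raise the coordinates in $I_i$ from $N_{i-1}$ to $N_i$. Each $h\in I_i$ belongs to some $S_{ab}$ with $a,b\in I_{i-1}$, and the coordinates in $I_{i-1}$ are already at least $N_{i-1}$. So each weight in this stage is at least $\varepsilon N_{i-1}^2/(dN_i^2)$. The endpoint $n$ has length at least $N_{s-1}$, and
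$$
-\log c(n)\le C_\varepsilon\sum_{i=0}^{s-1}N_i\log_{i+1}N_0\le C_\varepsilon' N_{s-1}\log_sN_0\le C_\varepsilon' w_s(n).
$$
Thus $u$ is not $w_s$-small, and Lemma \ref{lem-transfer} applies with $A_0=I$.

\smallskip
{\bf (2) General classes.} By translation invariance, $\cA_\C=\bigoplus_{j\in\Z^d}\cA_je^{ij\cdot x}$, where each $\cA_j$ is a complex space of constant symmetric matrices. In these terms,
\begin{equation}\label{eq-modes}
E_{i+1}=\operatorname{span}\{j:\ B\xi\cdot\xi\ne0\text{ for some }B\in\cA_j,\ \xi\in E_i\}.
\end{equation}
If the depth is infinite, we use Theorem \ref{thm-3}, which is proved independently in Section \ref{sec-inf}. It gives a solution that is not $w_2$-small, and \eqref{eq-lower} follows as in Lemma \ref{lem-transfer}.

Assume that the depth is finite, and choose $j\ne0$ and $0\ne B\in\cA_j$. Then $Bj\cdot j=0$, since otherwise $j$ would lie in every $E_i$. Choose $l\in\Z^d$ with $Bl\cdot l\ne0$, and normalize $B$ so that $Bl\cdot l=1$. The vectors $j,l$ are independent. Put $b=2Bj\cdot l$ and $\theta=(j\cdot x,l\cdot x)$. If $A=A_0-\varepsilon Be^{ij\cdot x}$ with $A_0$ constant, and $k=n_1j+n_2l$, then
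\begin{equation}\label{eq-2d}
L_Ae^{in\cdot\theta}=(A_0k\cdot k)e^{in\cdot\theta}-\varepsilon n_2\big(n_2+b(n_1+\tfrac12)\big)e^{i(n+e_1)\cdot\theta}.
\end{equation}

Suppose first that $b$ is real. Replacing $l$ by $-l$, we may assume $b\ge0$. Choose $A_0>0$ with $A_0k\cdot k=n_1^2+n_2^2$, and take $M=-\varepsilon(e^{i\theta_1}+e^{i\theta_2})$. We obtain a recurrence of the form \eqref{eq-rec} in two variables. Its weights are at most $C\varepsilon$. They are at least those of the coordinate class of depth two in which $S_{22}=\{1\}$ and the other sets are empty. So the solution is not $w_2$-small.

Suppose now that $b$ is not real. Choose $A_0>0$ with $A_0k\cdot k=|n_2+bn_1|^2$. Let $D_1,D_2$ be constant vector fields on $\R^d$ that act on functions of $\theta$ as $-i\partial_{\theta_1},-i\partial_{\theta_2}$. Set
$$
X=D_2+bD_1,\qquad Y=D_2+\bar bD_1-\varepsilon e^{i\theta_1}D_2 .
$$
By \eqref{eq-2d}, $XY=L_A-\frac12\varepsilon be^{i\theta_1}D_2$ on functions of $\theta$. As in the example of \cite{DW}, we use an exponential. Define
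$$
\psi(z)=\sum_{n\ge0}\frac{(\varepsilon z)^n}{\prod_{q=1}^n(1+\bar bq)},\qquad \phi=e^{i\theta_2}\psi(e^{i\theta_1}),\qquad u=e^{\varepsilon\phi}.
$$
Then $\psi$ is entire, $u$ has mean one, and $Y\phi=e^{i\theta_2}$. Hence $Yu=\varepsilon e^{i\theta_2}u$. Applying $X$, we get $(L_A+M)u=0$, where
$$Mv=-\varepsilon\big(\tfrac12be^{i\theta_1}D_2v+X(e^{i\theta_2}v)\big).$$
The $n$-th coefficient of $\psi$ has modulus at least $c^n/n!$, so $\max_{|z|=R}|\psi|\ge e^{cR/2}$ for large $R$. Choosing $\theta_2$ real with $\phi>0$, we find, for a fixed $C_3$ and all large $r$,
\begin{equation}\label{eq-growth}
\sup_{|\im z|\le C_3r}\log|u(z)|\ge\varepsilon\exp(ce^r/2).
\end{equation}
If $u$ were $w_2$-small, then for large $r$ we would have $|\widehat u(k)|\le e^{-(C_3r+1)|k|}$ whenever $|k|\ge\exp_2(r/2)$. The left-hand side of \eqref{eq-growth} would then be at most $Cr\exp_2(r/2)$, a contradiction.

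In both cases Lemma \ref{lem-transfer} completes the proof.
\end{proof}

\section{The case of infinite depth: Proofs of Theorems \ref{thm-3} and \ref{thm-4}}\label{sec-inf}

Let $\cB$ be an affine space as in Section \ref{sec-dep}. We call $A\in U(\cB)$ \emph{regular} if $L_A^{-1}e^{ik\cdot x}$ is entire for every $k\in\Z^d\setminus\{0\}$. By the next lemma, we need only show that the regular positive definite matrices form a null set.

\begin{lemma}\label{lem-V}
If a real matrix $A>0$ is not regular, then the conclusion of Theorem \ref{thm-3} holds for $A$.
\end{lemma}

\begin{proof}
There is $f=\cos(k\cdot x+\theta)$, $k\ne0$, such that $L_A^{-1}f$ is not entire. Let $(\lambda_\varepsilon,u_\varepsilon)$ be given by Lemma \ref{lem-pert} with $M=\varepsilon f$. For small real $\varepsilon$, this pair is real by uniqueness. Also $u_\varepsilon>0$, since $u_\varepsilon\to1$ uniformly by elliptic regularity. Differentiating the equation at $\varepsilon=0$ gives $\partial_\varepsilon u_\varepsilon|_{\varepsilon=0}=-L_A^{-1}f$. If $u_\varepsilon$ were entire for all small real $\varepsilon$, then Lemma \ref{lem-H} and Cauchy's formula would make this derivative entire. So $V=\varepsilon f-\lambda_\varepsilon$ has the required property for some $\varepsilon$.
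\end{proof}

\subsection{Entire solutions exclude transport at linear speed}

Let $H$ be a smooth periodic real symmetric matrix, of any signature. With $|D|=\sqrt{-\Delta}$, put
$$T_H=|D|^{-1}L_H|D|^{-1},$$
extended by zero on the constants. This is a bounded self-adjoint operator on $L^2(\T^d)$. It is a classical pseudodifferential operator of order zero, with principal symbol
$$\sigma(x,\xi)=\frac{H(x)\xi\cdot\xi}{|\xi|^2}.$$

\begin{proposition}\label{prop-slow}
Suppose that the regular positive definite matrices have positive measure in $\cB$. Then every $A\in U(\cB)$ is regular. Moreover, for every $H\in\cB$, $f\in L^2(\T^d)$ and $\delta>0$,
\begin{equation}\label{eq-slow}
\big\|\mathbf 1_{\{|D|\ge\delta|t|\}}e^{-itT_H}f\big\|_{L^2}\to0\quad\text{as }t\to\pm\infty.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem-H}, for every $k\ne0$ and $r>0$ the norm $\|e^{r|D|}L_A^{-1}e^{ik\cdot x}\|_{L^2}$ is locally bounded on $U(\cB)$. This proves the first assertion.

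Let $\mathcal C$ be the boundary of the rectangle $|\re z|\le1+\sup|H|$, $|\im z|\le1$. It encloses the spectrum of $T_H$. For $z\in\mathcal C$ we have $H-zI\in U(\cB)$; when $z$ is not real, take $\theta=\pm\pi/2$. On mean-zero functions,
$$
e^{-itT_H}=\frac1{2\pi i}\int_{\mathcal C}e^{-itz}(z-T_H)^{-1}\,dz=-\frac1{2\pi i}\int_{\mathcal C}e^{-itz}\,|D|L_{H-zI}^{-1}|D|\,dz .
$$
Consequently
$$\|e^{r|D|}e^{-itT_H}e^{ik\cdot x}\|_{L^2}\le C_{r,k}\,e^{|t|}\quad\text{for every }r>0.$$
Taking $r=2/\delta$ gives \eqref{eq-slow} for trigonometric polynomials. The general case follows by density, since the group is unitary.
\end{proof}

\subsection{Construction of an attractor}

In this subsection $B$ is a smooth periodic real symmetric matrix, $|\nu|=1$, and $g(x)=B(x)\nu\cdot\nu$ has a nondegenerate local minimum. The Poisson bracket is $\{\sigma,a\}=\partial_\xi\sigma\cdot\partial_xa-\partial_x\sigma\cdot\partial_\xi a$. We first choose a constant matrix so that the Hamiltonian flow of $\sigma$ has a trapping region in which the frequency grows linearly.

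\begin{lemma}\label{lem-sink}
There are a constant real symmetric matrix $S$, a point $x_0$, a number $\kappa>0$, and a smooth function $a\ge0$ on $\T^d\times(\R^d\setminus\{0\})$ with the following properties, where $\sigma$ is the symbol of $T_{B+S}$.
\begin{itemize}
\item[(i)] $a$ is homogeneous of degree zero in $\xi$, equals $1$ near $(x_0,\nu)$, and is supported in $\{\nu\cdot\xi\ge|\xi|/2\}$.
\item[(ii)] $\{\sigma,a\}\ge0$ everywhere, and $\{\sigma,\nu\cdot\xi\}\ge\kappa/2$ on the support of $a$.
\end{itemize}
\end{lemma}

\begin{proof}
The construction is local, so we use orthonormal coordinates with $\nu=e_1$. Near the minimum of $g$, the map $\nabla g$ is a diffeomorphism onto a neighborhood of zero. Hence there is $x_0$ with
$$\nabla g(x_0)=-\kappa e_1,\qquad\kappa>0,\qquad\nabla^2g(x_0)>0.$$
Move $x_0$ to the origin. Write $x=(x_1,y)$ and, for $\xi_1>0$, $\xi=\xi_1(1,\eta)$. Let $\Gamma=\nabla_y^2g(0)>0$. For a large number $\Lambda$, choose $S$ so that
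$$B(0)+S=\begin{pmatrix}0&0\\0&\frac12\Lambda^2\Gamma^{-1}\end{pmatrix}.$$
Regard $\sigma$ as a function of $(x,\eta)$. At the origin,
$$
\sigma=0,\quad\sigma_y=\sigma_\eta=0,\quad\sigma_{x_1}=-\kappa,\quad\sigma_{yy}=\Gamma,\quad\sigma_{\eta\eta}=\Lambda^2\Gamma^{-1},
$$
and the matrix $G_0=(\partial_{\eta_a}\partial_{y_b}\sigma)_{a,b}$ does not depend on $\Lambda$.

On functions of $(x,\eta)$ we have $\{\sigma,\cdot\}=\xi_1^{-1}Z$, where $Z$ is the vector field
$$
\dot x_1=-\eta\cdot\sigma_\eta,\qquad\dot y=\sigma_\eta,\qquad\dot\eta=-\sigma_y+\sigma_{x_1}\eta .
$$
It vanishes at the origin, and $Z\sigma=0$. Since $\sigma_{x_1}\ne0$, we may take as local coordinates $E=\sigma$ and
$$v=(v',v'')=(\Gamma^{1/2}y,\ \Lambda\Gamma^{-1/2}\eta).$$
In these coordinates $Z$ reads $\dot E=0$, $\dot v=Z_E(v)$. On $\{E=0\}$ we have $x_1=O(|v|^2)$. So, with $G=\Gamma^{1/2}G_0\Gamma^{-1/2}$, the linearization $\mathcal L$ of $Z_0$ at $v=0$ is
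$$
\mathcal Lv=\big(Gv'+\Lambda v'',\ -\Lambda v'-G^tv''-\kappa v''\big).
$$
Consider the quadratic form
$$Q(v)=|v|^2+\Lambda^{-1}(G+G^t+\kappa I)v'\cdot v''.$$
A direct computation gives $\nabla Q(v)\cdot\mathcal Lv=-\kappa|v|^2+O(\Lambda^{-1})|v|^2$. Fix $\Lambda$ so large that $Q$ is positive definite and
\begin{equation}\label{eq-lyap}
\nabla Q(v)\cdot\mathcal Lv\le-\tfrac\kappa2|v|^2 .
\end{equation}
In particular, $\mathcal L$ is invertible. So there is a smooth curve $v(E)$, with $v(0)=0$, along which $Z_E(v(E))=0$. Near the origin,
$$Z_E(v)=\big(\mathcal L+O(|E|+|v|)\big)(v-v(E)).$$
By \eqref{eq-lyap}, the function $F=E^2+Q(v-v(E))$ satisfies $ZF\le0$ near the origin, where it has a nondegenerate minimum. (If $d=1$, the variable $v$ is absent and $F=E^2$.)

Let $\chi\ge0$ be smooth and nonincreasing on $[0,\infty)$, equal to $1$ near $0$, and with small support. Put $a=\chi(F)$ near the origin and $a=0$ elsewhere. Then $\{\sigma,a\}=\xi_1^{-1}\chi'(F)ZF\ge0$. On the support of $a$ we have $|\eta|\le1$ and $\{\sigma,\xi_1\}=-\sigma_{x_1}\ge\kappa/2$.
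\end{proof}

Next we show that some waves stay in the trapping region for all time. The argument is a minimal velocity estimate in the spirit of \cite{HSS}.

\begin{proposition}\label{prop-fast}
With $S$ as in Lemma \ref{lem-sink} and $T=T_{B+S}$, there are $f\in L^2(\T^d)$ and $\delta>0$ such that
$$\liminf_{t\to+\infty}\big\|\mathbf 1_{\{|D|\ge\delta t\}}e^{-itT}f\big\|_{L^2}>0 .$$
\end{proposition}

\begin{proof}
Write $\operatorname{Op}(b)u=\sum_kb(x,k)\widehat u(k)e^{ik\cdot x}$, and let $S^m$ be the usual symbol classes. We use three standard facts \cite[Section 18.1]{Ho}. Each holds uniformly for $b$ in a bounded subset of the class indicated.
\begin{itemize}
\item[(a)] If $b\in S^0$, then $\operatorname{Op}(b)$ is bounded on $L^2$.
\item[(b)] If $b\in S^2$ vanishes for $|\xi|\le1$, then $i[T,\operatorname{Op}(b)]-\operatorname{Op}(\{\sigma,b\})$ is bounded on $L^2$.
\item[(c)] If $0\le b\in S^1$, then $\re\langle\operatorname{Op}(b)u,u\rangle\ge-C\|u\|_{L^2}^2$ (the sharp G\aa rding inequality).
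\end{itemize}
Let $\delta=\kappa/4$. Let $\psi$ be smooth and nondecreasing, with $\psi=0$ on $(-\infty,1]$ and $\psi=1$ on $[2,\infty)$. For $t\ge1/\delta$, put
$$a_t(x,\xi)=a(x,\xi)\,\psi\Big(\frac{\nu\cdot\xi}{\delta t}\Big).$$
Where $\psi'\ne0$ we have $\nu\cdot\xi/t\le2\delta=\kappa/2$. So Lemma \ref{lem-sink} gives
$$
b_t:=\partial_ta_t+\{\sigma,a_t\}=\psi\,\{\sigma,a\}+\frac{a\,\psi'}{\delta t}\Big(\{\sigma,\nu\cdot\xi\}-\frac{\nu\cdot\xi}t\Big)\ge0 .
$$
The families $a_t$ and $b_t$ are bounded in $S^0$ and $S^{-1}$, respectively, and are supported in $\{|\xi|\ge\delta t\}$. Hence $t^2a_t$ is bounded in $S^2$ and $t^2b_t$ is bounded in $S^1$. If $u(t)=e^{-itT}f$ and $\|f\|_{L^2}=1$, then (b) and (c) yield
\begin{align}
\frac d{dt}\re\langle\operatorname{Op}(a_t)u,u\rangle
&=\re\big\langle\big(\operatorname{Op}(\partial_ta_t)+i[T,\operatorname{Op}(a_t)]\big)u,u\big\rangle\notag\\
&=\re\langle\operatorname{Op}(b_t)u,u\rangle+O(t^{-2})\ \ge\ -C_4t^{-2},\label{eq-mono}
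\end{align}
where $C_4$ does not depend on $f$.

Fix $t_0\ge\max\{1/\delta,4C_4\}$. Take a smooth $\varphi$ with $\|\varphi\|_{L^2}=1$, supported where $a(\cdot,\nu)=1$, and let $\varphi_k=e^{ik\cdot x}\varphi$. As $|k|\to\infty$ in $\Z^d$ with $k/|k|\to\nu$, we have $\langle\operatorname{Op}(a_{t_0})\varphi_k,\varphi_k\rangle\to1$. Choose $k$ for which the real part exceeds $1/2$, and let $f=e^{it_0T}\varphi_k$. By \eqref{eq-mono} and (a), for all $t\ge t_0$,
$$
\frac14\le\re\langle\operatorname{Op}(a_t)u(t),u(t)\rangle\le C\big\|\mathbf 1_{\{|D|\ge\delta t\}}u(t)\big\|_{L^2}.
$$
This proves the proposition.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm-4}]
Let $\cB$ consist of the matrices $B+S$ with $S$ constant and symmetric. If the extremum is a minimum, Proposition \ref{prop-fast} gives $H\in\cB$ for which \eqref{eq-slow} fails as $t\to+\infty$. If it is a maximum, we apply the proposition to $-B$. Since $T_{-B+S}=-T_{B-S}$, \eqref{eq-slow} then fails for $H=B-S$ as $t\to-\infty$. By Proposition \ref{prop-slow},
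\begin{equation}\label{eq-null}
\{S:\ B+S\text{ is positive definite and regular}\}\ \text{ has measure zero.}
\end{equation}
Now apply Lemma \ref{lem-V}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-3}]
Suppose that the regular matrices have positive measure in $\cA_+$. By Proposition \ref{prop-slow}, all of $\cA_+$ is then regular. We derive a contradiction by passing to a torus of smaller or equal dimension.

The sequence $E_i$ stabilizes at a subspace $E$ of dimension $\rho\ge1$. By \eqref{eq-modes}, there are a basis $j_1,\dots,j_\rho\in\Z^d$ of $E$ and matrices $B_h\in\cA_{j_h}$ such that no form $B_h\xi\cdot\xi$ vanishes identically on $E$. Let $J$ be the $d\times\rho$ matrix with columns $j_h$. Choose $\nu\in\R^\rho$ such that none of these forms vanishes at $J\nu$. Multiplying each $B_h$ by a complex number, we may assume $B_hJ\nu\cdot J\nu=1$.

For every sufficiently positive constant matrix $S$,
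$$A=S+\sum_{h=1}^\rho\re\big(B_he^{ij_h\cdot x}\big)$$
belongs to $\cA_+$, and so is regular. On $\T^\rho$, define
$$
\widetilde B(\theta)=\sum_{h=1}^\rho\re\big(J^tB_hJ\,e^{i\theta_h}\big),\qquad\widetilde A=\widetilde B+J^tSJ .
$$
For a function $v$ on $\T^\rho$, we have $L_A(v\circ J^t)=(L_{\widetilde A}v)\circ J^t$. Since $J$ is injective, $v$ and $v\circ J^t$ have the same mean, and one is entire if and only if the other is. Hence $\widetilde A$ is regular.

As $S$ varies, $J^tSJ$ fills an open set of symmetric $\rho\times\rho$ matrices. But
$$\widetilde B(\theta)\nu\cdot\nu=\cos\theta_1+\dots+\cos\theta_\rho$$
has a nondegenerate maximum. This contradicts \eqref{eq-null} on $\T^\rho$. So almost no $A\in\cA_+$ is regular, and Lemma \ref{lem-V} finishes the proof.
\end{proof}

\subsection{The exceptional set}\label{sec-exc}

We first show that ``almost every'' cannot be replaced by ``every'' in Theorem \ref{thm-4}. Let $d=2$, and define $x=\Phi(y)$ by
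$$x_1=y_1+\sin y_2,\qquad x_2=y_2+\sin x_1 .$$
This is an automorphism of $\C^2$ with Jacobian one, and it maps each tube into a tube. Let $B=(D\Phi\,D\Phi^t)\circ\Phi^{-1}$, which is periodic, entire and positive definite on $\R^2$. The entry
$$B_{22}=\cos^2x_1+(1+\cos x_1\cos y_2)^2$$
has a nondegenerate maximum at the origin. On the other hand, in the variable $y$, equation \eqref{eq-div} with $A=B$ and $W,V\in\cE$ has leading part $\Delta$ and coefficients in $\cE$. By Theorem \ref{thm-1}, all its bounded solutions are entire. So $S=0$ is exceptional.

Finally, we give a condition on a single matrix that forces singularities. It holds, for example, when $A=a(x)I$ and $a$ is any positive nonconstant trigonometric polynomial.

\begin{proposition}\label{prop-eig}
Let $A>0$ be a real symmetric matrix of trigonometric polynomials. Suppose that the convex hull of $\operatorname{supp}\widehat A$ has a vertex $j\ne0$ with $\widehat A(j)\xi\cdot\xi\ne0$ for all $\xi\in\R^d\setminus\{0\}$. Then the entire eigenfunctions of $L_A$ on $\T^d$ span a finite-dimensional space.
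\end{proposition}

\begin{proof}
We use the maximal term, as in Wiman--Valiron theory. The vectors $y$ with $y\cdot j>y\cdot j'$ for all other $j'\in\operatorname{supp}\widehat A$ form a nonempty open cone. Fix such a $y$, and let $L_Au=\lambda u$ with $u\ne0$ entire. For $\tau>0$, let $k=k(\tau)$ maximize $|\widehat u(k)|e^{\tau k\cdot y}$. The equation at frequency $k+j$ reads
$$
\sum_{j'}\big(\widehat A(j')(k+j-j')\cdot(k+j)\big)\,\widehat u(k+j-j')=\lambda\widehat u(k+j).
$$
For $j'\ne j$ in $\operatorname{supp}\widehat A$, which includes $j'=0$, maximality gives $|\widehat u(k+j-j')|\le e^{-c\tau}|\widehat u(k)|$. Hence
$$|\widehat A(j)k\cdot(k+j)|\le Ce^{-c\tau}(1+|\lambda|+|k|^2).$$
Thus $|k(\tau)|\le R$ for all large $\tau$, where $R$ depends only on $A$. Letting $\tau\to\infty$, we see that $k'\cdot y\le R|y|$ for all $k'\in\operatorname{supp}\widehat u$. Since $A$ is real, the same argument applies to $-j$ and $-y$. Using $d$ linearly independent vectors $y$, we conclude that $\operatorname{supp}\widehat u$ lies in a finite set that depends only on $A$.
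\end{proof}

\end{document}
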